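\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\operatorname{\mathbf E}}

\title{A Short Proof of the Worst Case for Variable Present Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A present-biased agent exaggerates today's costs by a factor that may change from day to day. Gravin, Immorlica, Lucier and Pountourakis (2016) showed that when these factors are independent draws from one distribution, the worst task offers just two options each day: finish now, or wait for free while finishing gets more expensive. Their proof is a reduction to Myerson's theorem on optimal pricing.

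We give a short proof from first principles. The expected cost of one decision is bounded by integrating the slope of a minimum of finitely many lines, and an induction over the days completes the argument. The proof gives the worst-case ratio exactly and shows for which distributions it is attained. The same inequality yields the constant bound for task graphs with monotone distances, under a condition that is necessary as well as sufficient.
\end{abstract}

\section{Introduction}

Many chores become harder when they are put off. A leaking roof does more damage with every storm, an unpaid bill collects penalties, and homework takes longer once the lecture has been forgotten. People postpone such chores anyway. Akerlof~\cite{Akerlof} explained this by \emph{present bias}: a cost that is due today feels $b\ge1$ times as large as it really is.

Consider a homeowner whose repair bill doubles every day. If her bias is always $3$, then tomorrow always looks cheaper than today, and she waits until the deadline. If her bias fluctuates, she calls the roofer on the first day that it falls below $2$. This is a very plain task. Others allow partial repairs, temporary fixes and detours, each tempting at a different level of bias. Could such a task exploit the fluctuations and make her fare even worse?

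Gravin, Immorlica, Lucier and Pountourakis~\cite{GILP} showed that it cannot. They model a task as a weighted graph, following Kleinberg and Oren~\cite{KO}, and draw the bias independently each day from a distribution $\F$. Their main theorem says that the ratio of expected cost to optimal cost is largest on a graph where the agent can only finish at once or wait for free, with finishing costs that grow at rates determined by $\F$. We call these graphs \emph{ladders}.

Their proof has two layers. The first turns the edges leaving a node into a menu of lotteries, by rescaling costs, deleting heavy edges and adding an outside option. The second, which is cited, is the theorem that a posted price is an optimal menu~\cite{Myerson}. The usual proofs of that theorem establish a monotone allocation rule and a payment identity, and then either introduce virtual values or decompose the menu into posted prices.

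We replace both layers by one inequality (Lemma~\ref{lem:choice}), whose proof is a paragraph. We never modify the graph or search for an optimal set of edges. We write down the ratio that ladders achieve and check that it is an upper bound at every node of every graph (Theorem~\ref{thm:main}). For the check, each edge is drawn as a line over the unit interval, with slope equal to its cost. At each quantile of the bias, the agent pays at most the slope of the lowest line. Her expected cost is therefore at most the height of the lowest line at the right endpoint.

These two short arguments are the whole replacement for the earlier proof, and the rest of the paper gives complements. The earlier proof takes the existence of a maximizer for granted. This can fail for heavy tails, and we determine exactly when it holds. We then recover the bounds of~\cite{GILP} in terms of the tail of $\F$. Finally, we turn to their theorem on graphs with monotone distances, which originally needed a second pricing theorem and a case analysis. It follows from our lemma by a different substitution, in a sharp form.

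\subsection{Related work}

\paragraph{Graphical Model} The task graphs of~\cite{KO} have been used to study extremal cost ratios~\cite{Tang}, incentives under an uncertain bias~\cite{AK}, random tie-breaking~\cite{DFI}, and algorithms for guiding the agent~\cite{BDIS}. The closest work to ours is~\cite{GILP}, to which the model, the structure theorem, the recursion over days and the link with pricing are all due. We know of no other proof of the structure theorem.

\paragraph{Optimal Pricing} The optimality of a posted price is due to Myerson~\cite{Myerson} and to Riley and Zeckhauser~\cite{RZ}; see Manelli and Vincent~\cite{MV} for the approach through extreme points. For finite menus it is the two-day case of the structure theorem (Section~\ref{sec:seller}), so any self-contained proof must establish it along the way. Lemma~\ref{lem:choice} is a form of this classical fact. Our contribution is its short proof, and a formulation that applies to a task graph as it stands.

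\paragraph{Techniques} The ingredients of the lemma are familiar. Indexing types by quantile is the viewpoint of Bulow and Roberts~\cite{BR}. Comparison with an equal-revenue distribution appears in Hart and Nisan~\cite{HN}, and also in~\cite{GILP}, where it is applied after the structure theorem has been proved. Our comparison of two options is the observation, used by Hart and Reny~\cite{HR}, that a higher type pays at least as much for a single good. Differentiating a minimum of lines is the simplest envelope theorem~\cite{MS}, and here it takes the place of the calculation that equal-revenue distributions have zero virtual value. None of these results is assumed below.

\section{Model}

We use the model of~\cite{GILP}. A \emph{task graph} over $n$ days is a finite directed graph with layers $V_1=\{s\},V_2,\dots,V_{n+1}=\{t\}$. Each edge leads from one layer to the next and has a weight $w\ge0$, and $t$ can be reached from every node. We write $d(v)$ for the weight of a shortest path from $v$ to $t$, and assume $d(s)>0$.

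The agent starts at $s$. Each day she draws a fresh bias $b$ from a distribution $\F$ on $[1,\infty)$, and leaves her current node $v$ along an edge $vv'$ that minimizes
\[
b\cdot w(vv')+d(v').
\]
The \emph{procrastination ratio} is the expected weight of her path divided by $d(s)$. We write
\[
\F(p)=\Pr[b\le p],\qquad S(p)=\Pr[b\ge p].
\]

\begin{definition}[Ladder]
The \emph{ladder} with factors $p_1,\dots,p_{n-1}\ge1$ has $V_1=\{s_1\}$, $V_{n+1}=\{t_{n+1}\}$, and $V_i=\{s_i,t_i\}$ for $2\le i\le n$. The \emph{waiting} edges $s_is_{i+1}$ and the edges $t_it_{i+1}$ have weight $0$. The \emph{finishing} edge $s_it_{i+1}$ has weight $p_1\cdots p_{i-1}$.
\end{definition}

In a ladder, $w(s_it_{i+1})=d(s_i)$ and $1=d(s_1)\le\dots\le d(s_n)$. Ladders are exactly the graphs in the structure theorem of~\cite[Section 4.1]{GILP}.

\begin{definition}[Monotone Distance]
A task graph has \emph{monotone distances} if $d(v')\le d(v)$ for every edge $vv'$.
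\end{definition}

\paragraph{Remark} For definiteness, ties go to the lighter edge. Our upper bounds hold for every tie-breaking rule, even a random one, that does not look at future biases. The worst-case ratio is the same for all such rules; see the end of Section~\ref{sec:exist}.

\section{Examples}

Two examples prepare for the proof. The first identifies the bound that we need, and the second shows what proving it entails.

\subsection{Homeowners Delaying a Repair}

The homeowner of the introduction walks on a ladder. At $s_1$ she compares $b$ with $p_1$, and so she waits with probability $S(p_1)$. If she waits, she faces the ladder with factors $p_2,\dots,p_{n-1}$, scaled up by $p_1$. Otherwise she pays $1$. Thus if the shorter ladder has ratio $r$, the whole ladder has ratio $\varphi(p_1,r)$, where
\begin{equation}\label{eq:phi}
\varphi(p,r)=1+S(p)\,(pr-1).
\end{equation}
This function is non-decreasing and continuous in $r$. The supremum of the ratios of $n$-day ladders is therefore the number $R_n\in[1,\infty]$ given by
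\begin{equation}\label{eq:R}
R_1=1,\qquad R_{k+1}=\sup_{p\ge1}\varphi(p,R_k).
\end{equation}
Since $\varphi(1,r)=r$, we have $R_{k+1}\ge R_k$; if $R_k=\infty$ we read \eqref{eq:R} as $R_{k+1}=\infty$.

For instance, let $b$ equal $1$ with probability $1/3$ and $3$ otherwise. The best factor is always $3$, so $R_{k+1}=2R_k+1/3$ and $R_n=(2^{n+1}-1)/3$.

\subsection{Buyers Choosing a Lottery}\label{sec:seller}

A seller offers finitely many lotteries, the $j$th of which awards an item with probability $x_j$ at a price $\pi_j\ge0$. One of them is $(0,0)$. Represent lottery $j$ by a two-edge path from $s$ to $t$, with weights $1-x_j$ and $x_j+\pi_j$. Then $d(s)=1$, and the agent maximizes $(b-1)x_j-\pi_j$ and pays $1+\pi_j$ in total. So the procrastination ratio is one plus the revenue from a buyer with value $b-1$. The claim that it is at most $R_2$ says precisely that lotteries earn no more than posted prices.

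\section{Worst-Case Procrastination}

We first show that no graph has a ratio above $R_n$. We then ask when this value is attained, and how fast it grows.

\subsection{Worst-Case Task Graphs}

The following lemma concerns a single decision. Option $j$ has a true cost $c_j$, which the agent distorts by a random multiple of a second quantity $y_j$.

\begin{lemma}\label{lem:choice}
Let $(c_j,y_j)$ be finitely many pairs of reals with $y_j\ge0$. Let $a\ge0$ be a random variable with $x\Pr[a\ge x]\le M<\infty$ for all $x\ge0$, and let $e$ be a random index that minimizes $c_j+ay_j$. Then
\[
\E[c_e]\le\min_j\,(c_j+My_j).
\]
\end{lemma}

\begin{proof}
Generate $a$ as $A(U)$, with $U$ uniform on $(0,1)$ and $A$ non-increasing. Since $\Pr[a\ge A(u)]\ge u$, the hypothesis gives $Ua\le M$. Consider the continuous, piecewise linear function
\[
g(u)=\min_j\,(uc_j+My_j).
\]
Almost surely no two of these lines with different slopes meet at $U$. Then $g'(U)=c_f$, where $f$ is a lowest line at $U$. We claim that $c_e\le c_f$. Otherwise the choice of $e$ gives $0<c_e-c_f\le a(y_f-y_e)$. Hence $y_f>y_e$, and multiplying by $U$ gives $U(c_e-c_f)\le M(y_f-y_e)$. So $e$ is also a lowest line at $U$, with a different slope, a contradiction. Therefore
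\[
\E[c_e]\le\int_0^1g'(u)\,du=g(1)-g(0)\le g(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every distribution $\F$, every task graph over $n$ days has procrastination ratio at most $R_n$, the supremum of the ratios of $n$-day ladders. In particular, if $p_i$ maximizes $\varphi(\cdot,R_{n-i})$ for each $i<n$, then the ladder with factors $p_1,\dots,p_{n-1}$ has the maximum ratio among all task graphs over $n$ days.
\end{theorem}

\begin{proof}
We may assume $R_n<\infty$. We show by induction on $k$ that an agent at a node $v$ with $k$ days left pays at most $R_k\,d(v)$ from then on, in expectation, whatever happened earlier. For $k=1$ she pays exactly $d(v)$.

Suppose that $k+1$ days are left. Let the $j$th edge out of $v$ have weight $w_j$ and lead to a node at distance $d_j$ from $t$. Put
\[
c_j=w_j+R_kd_j,\qquad y_j=w_j,\qquad a=bR_k-1,\qquad M=R_{k+1}-1.
\]
The edge $e$ that she takes minimizes $c_j+ay_j=R_k(bw_j+d_j)$. The tail condition of Lemma~\ref{lem:choice} is the recursion~\eqref{eq:R}: if $x=pR_k-1$ with $p\ge1$, then $x\Pr[a\ge x]=\varphi(p,R_k)-1\le M$, and any other $x\ge0$ satisfies $x<R_k-1\le M$. By induction and the lemma, her expected cost is at most
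\[
\E[c_e]\le\min_j\,(R_{k+1}w_j+R_kd_j)\le R_{k+1}\min_j\,(w_j+d_j)=R_{k+1}\,d(v).\qedhere
\]
\end{proof}

\subsection{Existence of a Worst Case}\label{sec:exist}

The statement in~\cite{GILP} speaks of a maximum for every $\F$, and this needs a qualification. If $S(p)=1/p$, then two-day ladders have ratios $2-1/p$, and none of them is worst. We now show that ladders dominate all graphs even in such cases, so that a ladder is worst whenever any graph is.

\begin{proposition}\label{prop:exist}
Fix $\F$ and $n\ge2$.
\begin{enumerate}
\item[(i)] For every task graph over $n$ days, some $n$-day ladder has at least as large a ratio.
\item[(ii)] A graph of maximum ratio exists if and only if $(p-1)S(p)$ attains a maximum on $[1,\infty)$. This holds, for example, whenever $\F$ has finite mean.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $P$ be the finite set consisting of $1$ and all biases at which two edges of different weights out of a common node are tied. Round $b$ down to the nearest $b'\in P$. An edge that is best for $b$ is also best for $b'$, because no other edge can cross it in $(b',b]$. We may thus regard the agent as having bias $b'$ and breaking ties at random. The tail function of $b'$ agrees with $S$ on $P$, is constant on $(p,p']$ for consecutive $p,p'\in P$, and vanishes beyond $\max P$. So for $b'$ every supremum in~\eqref{eq:R} is attained in $P$. Theorem~\ref{thm:main} gives a ladder with factors in $P$ whose ratio under $b'$ is at least that of our graph. By~\eqref{eq:phi}, it has the same ratio under $b$.

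(ii) Suppose that $p^*$ maximizes $(p-1)S(p)$. For $r\ge1$ the identity
\[
\varphi(p,r)=1+r\,(p-1)S(p)+(r-1)S(p)
\]
shows that no $p>p^*$ does better than $p^*$. As $S$ is upper semicontinuous, $\varphi(\cdot,r)$ attains a maximum on $[1,p^*]$, and Theorem~\ref{thm:main} supplies a worst-case ladder. A finite mean gives $(p-1)S(p)\to0$ as $p\to\infty$, and then $p^*$ exists by the same semicontinuity.

Conversely, suppose that a worst-case graph exists. By (i), some ladder has ratio $R_n$. If $R_n=1$, then $R_2=1$ and $(p-1)S(p)$ is identically zero. Otherwise $S(p_1)>0$, so $\varphi(p_1,\cdot)$ is strictly increasing, and the ladder with factors $p_2,\dots,p_{n-1}$ must have ratio $R_{n-1}$. Repeating this argument reduces us to $n=2$, where the ratio is $1+(p_1-1)S(p_1)$.
\end{proof}

\paragraph{Remark} Ladders approach $R_n$ under every tie-breaking rule. Since $\varphi(1,r)=r$, factors equal to $1$ can be moved to the end of the ladder, where choices no longer affect the cost. Now replace every other factor $p$ by $(1-\varepsilon)p>1$. The agent strictly prefers to wait whenever $b\ge p$, so the ratio is at least $(1-\varepsilon)^n$ times what it was. Part (i) also remains true if ties go to the heavier edge: round each $b>1$ to the largest point of $P$ strictly below it, and again move the factors equal to $1$ to the end.

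\subsection{Bounding the Procrastination Ratio}

The growth estimates of~\cite[Section 4.2]{GILP} can be read off from~\eqref{eq:R}. As in that paper, let $z=\sup_{p\ge1}p\,(1-\F(p))$.

\begin{corollary}
The worst-case ratio $R_n$ does not decrease when $\F$ is replaced by a distribution that stochastically dominates it. For every $p>1$, with $q=S(p)$,
\[
(1-q)\sum_{i=0}^{n-2}(pq)^i+(pq)^{n-1}\;\le\;R_n\;\le\;\sum_{i=0}^{n-1}z^i .
\]
For each finite $z$, some distribution makes the upper bound an equality.
\end{corollary}

\begin{proof}
The first claim holds because~\eqref{eq:phi} is non-decreasing in both $S(p)$ and $r$. The lower bound is the ratio of the ladder with all factors equal to $p$.\footnote{The corresponding bound in~\cite{GILP} has $1-1/p$ in place of $1-q$, which can be too large. For $b\equiv3$, $p=2.5$ and $n=2$ it gives $3.1$, while $R_2=3$. The exponential rate is unaffected.} For $p>1$ we have $pS(p)=\lim_{x\uparrow p}x(1-\F(x))\le z$. Hence $R_{k+1}\le\max(R_k,1+zR_k)$, and the upper bound follows by induction. If $S(p)=\min(1,z/p)$ for all $p>1$, then $\varphi(p,r)\to1+zr$ as $p\to\infty$, and equality holds.
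\end{proof}

So the worst-case ratio is bounded if $z<1$, at most linear if $z=1$, and at least exponential if $z>1$.

\section{Special Task Graphs}

Lemma~\ref{lem:choice} asks only that the quantities $y_j$ be non-negative. So far they have been edge weights. When distances are monotone, the progress made along an edge is also non-negative, and we can use it instead.

\begin{theorem}\label{thm:monotone}
Let $\Delta\ge1$. All task graphs with monotone distances, over any number of days, have procrastination ratio at most $\Delta$ if and only if
\begin{equation}\label{eq:mono}
(\Delta-1/p)\,S(p)\le\Delta-1\qquad\text{for all }p>1.
\end{equation}
\end{theorem}

\begin{proof}
Assume~\eqref{eq:mono}. We show by induction on the number of days left that the expected cost from $v$ is at most $\Delta\,d(v)$; this is trivial at $t$. With $w_j$ and $d_j$ as before, put
\[
c_j=w_j+\Delta d_j,\qquad y_j=d(v)-d_j\ge0,\qquad a=\Delta-1/b,\qquad M=\Delta-1.
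\]
The agent's edge minimizes $c_j+ay_j=(bw_j+d_j)/b+a\,d(v)$. The tail condition of Lemma~\ref{lem:choice} is~\eqref{eq:mono} for $\Delta-1<x<\Delta$, and is trivial for other $x$. So her expected cost is at most $\min_j(c_j+My_j)$. The first edge of a shortest path has $y_j=w_j$, and hence $c_j+My_j=\Delta\,d(v)$.

For the converse we use the ski-rental graph of~\cite{GILP}. Fix $p>1$ and let $q=S(p)$. Take the nodes and edges of a ladder, but give each finishing edge weight $1$ and each waiting edge weight $1-1/p$. Distances are monotone, and the agent waits exactly when $b\ge p$. The ratio is therefore $1+(1-1/p)\sum_{i=1}^{n-1}q^i$. If this is at most $\Delta$ for every $n$, then $q<1$ and $(1-1/p)q\le(\Delta-1)(1-q)$, which is~\eqref{eq:mono}.
\end{proof}

The bound of~\cite[Section 5.2]{GILP} is a special case.

\begin{corollary}
Suppose that $\beta,\delta>0$ and $\F(x)\ge\beta(x-1)$ on $[1,1+\delta]$. Then graphs with monotone distances have ratio at most $\Delta=\max\bigl(1+\frac1\beta,\frac1{\beta\delta}\bigr)$.
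\end{corollary}

\begin{proof}
For $p>1$, the number $\Delta p-1$ is at least $\Delta-1$ and at least $\Delta(p-1)$. Hence
\[
1-S(p)\ge\min\bigl(\beta(p-1),\,\beta\delta\bigr)\ge\min\Bigl(\frac{p-1}{\Delta-1},\,\frac1\Delta\Bigr)\ge\frac{p-1}{\Delta p-1},
\]
which rearranges to~\eqref{eq:mono}.
\end{proof}

\section{Conclusions and Open problems}

One inequality about a single decision shows that ladders are the worst tasks for an agent with variable present bias. It also determines the best uniform bound when distances are monotone. Two questions are not answered by this argument.

\begin{enumerate}
\item Gravin et al.\ also study graphs with $d(v)\le d(s)$ for all $v$, and construct such graphs with linear ratio when $z>1$. We have not revisited that construction. Can a version of Lemma~\ref{lem:choice} give the exact rate of growth for this class?
\item Our induction uses the independence of tomorrow's bias from today's. What do the worst graphs look like when the biases form a Markov chain, so that each choice reveals something about the next?
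\end{enumerate}

\end{document}
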